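# Exact Rates for Structured Index Coding and Order-Optimal Multi-access Coded Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reddy and Karamchandani bounded the optimal rate of a class of structured index coding problems (ICPs) within a factor of two, and applied their bound to multi-access coded caching. We sharpen their upper bound. Using a new converse, we find the exact rate whenever the side-information chunks are equally spaced. We also solve every two-column problem with sufficiently many users. For multi-access coded caching with unrestricted placement, we determine the optimal rate within a factor of $2$ when there are at least as many files as users, and within $1+\sqrt2$ in general. In the former case, a new coded placement is asymptotically optimal as the memory accessible to a user approaches the library size. It improves the best known rate by a factor approaching two.

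## I. Introduction

In index coding, a server broadcasts to users who already hold some of its files. Reddy and Karamchandani [1] introduced the $\overline{(a_i,\dots,a_1)}_L$-ICP, in which side information comes in chunks of length $L$ separated by gaps $a_1,\dots,a_i$. They proved upper and lower bounds within a factor of two of each other. The upper bound was improved for $i=2$ in [2].

The case $i=2$, $a_1=a_2$ is the neighboring interference problem with equally many interferers on each side. Its rate is known for infinitely many users [3], for one interferer per side [4], and under a divisibility condition [5]. Near-optimal codes are given in [6], and some other circulant instances are solved in [4], [7].

These ICPs arise in multi-access coded caching (MACC), where each of $K$ users reads $L$ consecutive caches. Hachem, Karamchandani and Diggavi [8] introduced this model and determined its optimal rate within a factor $O(L)$. Further converses appear in [9]. Recently, Wan, Wei, Cheng and Caire [10] found the optimal delivery for the placement used in [1]. They also showed that it is within a factor of two of the best *uncoded* placement. To our knowledge, no constant gap valid for all parameters was known for unrestricted placement. For $L=1$, Yu, Maddah-Ali and Avestimehr [11] obtained the factor $2.00884$.

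Our contributions are the following.

1. We give a sharper upper bound for the general ICP. It tends to the lower bound as $L$ grows (Theorem 1).
2. We find the exact rate for equal gaps, for every $i$ and $L$ (Theorem 2). This shows that the lower bound of [1] can be loose by a factor arbitrarily close to two. We also settle $i=2$ for all large $K$ (Theorem 3).
3. We determine the unrestricted MACC trade-off within a factor of $2$ for $N\ge K$ files, and within $1+\sqrt2$ for every $N$ (Theorem 5).
4. For $N\ge K$, we determine this trade-off asymptotically at large memory, uniformly in $N$, $K$ and $L$ (Theorem 6).

Sections II–IV contain notation, the setting and background. Sections V and VI state the results, Section VII evaluates them, and Section VIII lists what remains open. The proofs are in the Appendix.

## II. Notations

- $[m]=\{1,\dots,m\}$, with $[0]=\emptyset$, and $y^+=\max\{y,0\}$.
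- Users and caches are indexed modulo $K$.
- An *arc* is a set of consecutive users, specified by its first user and its length.
- Rates and entropies are measured in files. Files are arbitrarily long, and decoding is error-free.

## III. Setting

Fix $i\ge2$, $L\ge1$ and non-negative integers $a_1,\dots,a_i$, indexed modulo $i$. Put
$$w=i-1,\qquad g_j=a_j+1,\qquad d_j=a_j+L,\qquad n=\sum_{j=1}^i g_j,\qquad K=n+w(L-1).$$

In the $\overline{(a_i,\dots,a_1)}_L$-ICP, User $k$ wants the independent unit-size files $x_{k,1},\dots,x_{k,i}$. It knows $x_{b,p}$ exactly when
$$b=k+a_{p-1}+\dots+a_{p-v}+(v-1)L+r\quad\text{for some }v\in[w],\ r\in[L].$$
We call $p$ the *column* of $x_{b,p}$. The users who do not know $x_{b,p}$ are User $b$ and those in the $i$ *runs*
$$b+d_p+\dots+d_{p+v-1}+[a_{p+v}]\;=\;b-d_{p-1}-\dots-d_{p-(w-v)}-[a_{p-(w-v)-1}],\tag{1}$$
where $0\le v\le w$.

Rotating the gaps does not change the problem, so we take $a_i=\max_j a_j$. Let $R^*$ be the optimal rate over all codes, linear or not.

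## IV. Preliminaries

In our notation, Theorems 1 and 2 of [1] state that
$$n\le R^*\le \min\Big\{n+\sum_{j=1}^{w}a_j,\ K\Big\}.\tag{2}$$

For caching we use an encoder that Fang, Lu, Liu and Kang [12] introduced for secure MACC. Appendix E includes a short proof.

**Lemma 1** ([12]). *Let $L\le L'\le K$, and let $Y_1,\dots,Y_K$ be packets of equal size. One can store $L'/L$ packets' worth of data in each of $K$ caches so that, for every $k$, caches $k,\dots,k+L-1$ determine $Y_k,\dots,Y_{k+L'-1}$.*

## V. ICP main results

Let $\pi$ be the least period of the cyclic sequence $(a_j)$, so that $\pi$ divides $i$. Write
$$L-1=t\,\frac{n\pi}{i}+s,\qquad 0\le s<\frac{n\pi}{i},\qquad\text{and put}\qquad \kappa=i+w\pi t.$$

**Theorem 1.** *Every $\overline{(a_i,\dots,a_1)}_L$-ICP satisfies*
$$R^*\le n+\frac{i}{\kappa}\sum_{j=1}^{w}\min\{a_j,s\}<\Big(1+\frac w\kappa\Big)n .$$

Since $\kappa\ge i$ and $s\le L-1$, this is never worse than (2). For fixed gaps it gives $R^*=n+O(1/L)$. For $i=2$ and $a_1\ne a_2$ it coincides with the fractional bound of [2].

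### A. Exact transmission rate

The lower bound in (2) counts an acyclic set of files. The next lemma goes beyond such bounds. It uses a local coloring, which appears in [13] as a tool for constructing codes, to obtain a converse. Its proof uses the same entropy inequalities as the linear programming bound of [4].

**Lemma 2.** *Consider an ICP in which User $v\in V$ wants only the unit-size file $x_v$. Order $V$ linearly, and partition it into classes so that no user knows a file of its own class. Suppose that, for every $v$, the users later than $v$ who know $x_v$ lie in at most $\kappa-1$ classes. Then the optimal rate is at least $|V|/\kappa$.*

**Theorem 2.** *If $a_1=\dots=a_i=a$, then*
$$R^*=\frac{iK}{\,i+(i-1)\left\lfloor\frac{L-1}{a+1}\right\rfloor}.$$

In particular, the neighboring interference problem with $a$ interferers on each side has rate exactly $K/\lfloor K/(a+1)\rfloor$ for every $K\ge 2a+2$.

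**Corollary 1.** *For each $i\ge2$, the supremum of $R^*/n$ over all gaps and all $L$ is $2-1/i$.*

*Proof.* Theorem 1 gives $R^*/n<2-1/i$. For equal gaps $a$ and $L=a+1$, Theorem 2 gives $R^*=i(a+1)+(i-1)a$. Let $a\to\infty$. ∎

For equal gaps, $R^*=n$ requires a divisibility condition. For two unequal gaps, no such condition is needed once $K$ is large.

**Theorem 3.** *If $a_1<a_2$ and $K\ge2(a_1+a_2+2)^2$, then the $\overline{(a_2,a_1)}_L$-ICP has $R^*=a_1+a_2+2$. A binary scalar linear code attains this rate.*

## VI. Multi-access Coded Caching (MACC) Problem

A server holds $N$ independent unit-size files. There are $K$ caches of size $M$, and User $k$ reads caches $k,\dots,k+L-1$, where $L\le K$. The caches are filled first. Each user then requests a file, and the server answers with one broadcast. Put
$$\mu=M/N,\qquad \epsilon=1-L\mu,\qquad J=\min\{N,K\}.$$

Let $\rho(\mu)$ be the optimal worst-case rate over **all** placements, coded or uncoded. It is convex by memory sharing, and $\rho(1/L)=0$ by MDS coding [8]. We therefore take $0\le\mu\le1/L$.

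### A. Placement and delivery policies

**Theorem 4.**

*(a) For integers $w\ge1$ and $D\ge0$ with $wL+D\le K$, at $\epsilon=D/K$ we have*
$$\rho\le\frac{D(D+w)}{K(w+1)}.$$

*(b) Let $m,h,q,\Delta$ be positive integers with $h\le q$, $m\le\Delta$, $h\Delta\ge L+m$ and $v:=K-q\Delta\ge0$. At $\epsilon=qm/(hK)$ we have*
$$\rho\le\epsilon\,\frac{m+1}{2}\prod_{j=1}^{q-1}\Big(1+\frac m{v+j}\Big).$$

The case $D=K-wL$ of part (a) is the rate of [10]. Part (a) extends it to the intermediate memory points. Our delivery uses symmetric polynomials where [10] aligns interference with determinants.

Part (b) uses a different placement. The users who lack part of a subfile form $q$ *holes* of the same length $m$. The distances between the holes vary from subfile to subfile, and this makes interference between different holes cheap to cancel.

### B. Order-optimality

Let $\bar R(\mu)$ be the lower convex envelope of the point $(0,J)$ and the points of Theorem 4(a).

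**Theorem 5.** *For all $N,K,L$ and $\mu$,*
$$\rho(\mu)\le \bar R(\mu)\le(1+\sqrt2)\,\rho(\mu).$$
*If $N\ge K$, then $\bar R(\mu)\le2\rho(\mu)$.*

### C. The trade-off at large memory

Put $c_j=\min\{L+j-1,K\}$ and
$$S(\mu)=\sum_{j=1}^K(1-c_j\mu)^+ .$$
The values of $S$ at multiples of $1/K$ appear in [10] in a converse for uncoded placement.

**Theorem 6.** *If $N\ge K$ and $\epsilon\le1/2000$, then*
$$(1-\epsilon)\,S(\mu)\le\rho(\mu)\le\big(1+25\,\epsilon^{1/3}\big)\,S(\mu).$$

**Remark 1.** Take $K=w(L+m)$ and $\mu=w/K$. Then $S=\epsilon(m+1)/2$, while the rate of [10] is $\frac{2w}{w+1}S$. As $m/L\to0$, the placement of [1], [10] therefore loses a factor tending to $2w/(w+1)$, even with optimal delivery.

**Remark 2.** For $L<K$, Theorem 4(a) with $D=1$ and the bound $\rho\ge\epsilon$ give $\rho=\epsilon$ whenever $\epsilon\le1/K$, for every $N$. The case $L=K-2$ is in [14].

## VII. Numerical Results

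The first table compares bounds on $R^*$.

| ICP | $K$ | From [1], [2] | This paper |
|---|---|---|---|
| $\overline{(3,3,3)}_4$ | 18 | $[12,18]$ | $18$ |
| $\overline{(3,3,3)}_6$ | 22 | $[12,18]$ | $13.2$ |
| $\overline{(2,2)}_9$ | 14 | $[6,7]$ | $7$ |
| $\overline{(2,1)}_{47}$ | 51 | $[5,5.1]$ | $5$ |
| $\overline{(3,2,1)}_{20}$ | 47 | $[9,12]$ | $[9,9.4]$ |

The second table gives $K$ times the MACC rate for $K=10(L+1)$ and $\mu=10/K$. We apply Theorem 4(b) with $h=1$ and $\Delta=L+m$. The first row uses $(q,m)=(5,2)$. The other rows share memory between $(9,1)$ and $(9,2)$.

| $L$ | Rate of [10] | This paper, at most | Lower bound |
|---|---|---|---|
| 10 | 18.18 | 17.43 | 10 |
| 100 | 18.18 | 12.17 | 10 |
| 1000 | 18.18 | 11.12 | 10 |

## VIII. Conclusions

We solved the structured ICP for equal gaps, and for two columns with many users. We did not find its exact rate for all unequal gaps. For those, the ratio between our upper bound and the lower bound $n$ can still approach two when $L\le n$.

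For MACC, we obtained a constant gap everywhere and, for $N\ge K$, a vanishing gap at large memory. The exact trade-off at every memory size remains open. It contains the original coded caching problem as the case $L=1$.

## Appendix

### A. Proof of Theorem 1

Let $\tau=\pi t$, so that $\kappa=1+w(\tau+1)$. Put $y_1=0$. For $1\le m<\kappa$, put
$$y_{m+1}=y_m+g_m+\begin{cases}s&\text{if }(\tau+1)\mid m,\\0&\text{otherwise.}\end{cases}$$
Any $\tau$ consecutive $g_j$ sum to $L-1-s$. Hence
$$y_{m+\tau+1}-y_m=d_m,\qquad m+\tau+1\equiv m+1\pmod\pi.\tag{3}$$
In particular, $y_\kappa=d_1+\dots+d_w=K-g_\kappa$. So the points $y_m$ cut the cycle into $\kappa$ segments. Segment $m$ has length $g_m$, except that segment $j(\tau+1)$ has length $g_j+s$ for each $j\in[w]$.

Consider a file of User $y_m$ in a column congruent to $m$ modulo $\pi$, and its run $v$ in (1). There are two cases.

- If $m'=m+v(\tau+1)\le\kappa$, then by (3) the run is $y_{m'}+[a_{m'}]$.
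- Otherwise $m''=m-(w-v)(\tau+1)\ge2$, and the run is $y_{m''}-[a_{m''-1}]$.

In both cases the run lies strictly inside a segment, next to one of its ends.

Add together one piece of such a file for each $m\in[\kappa]$. User $y_m$ knows every term except its own. Moreover, for $m=j(\tau+1)$, the $(s-a_j)^+$ users $y_m+g_j,\dots,y_m+s$ lie in no run, so they know the entire sum.

Now form all $K$ rotations of this sum, using fresh pieces. To do so, merge the $i/\pi$ files of a user whose columns are congruent modulo $\pi$. Each merged file occurs in $\kappa/\pi$ sums, so we split it into pieces of size $i/\kappa$.

Each user knows at least $\sum_{j\le w}(s-a_j)^+$ of the $K$ sums. Therefore $K-\sum_{j\le w}(s-a_j)^+$ MDS combinations deliver all the sums to all users. Since $K=\kappa n/i+ws$, this gives the first inequality. The second follows from $\sum_{j\le w}a_j<\sum_{j\le w}g_j\le wn/i$. ∎

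### B. Proof of Lemma 2

Let $X$ be the broadcast. For $v\notin T\subseteq V$, define
$$\delta(v,T)=I\big(X;x_v\mid x_{V\setminus(T\cup\{v\})}\big)=1-H\big(x_v\mid X,x_{V\setminus(T\cup\{v\})}\big).$$
This is non-negative and does not increase when $T$ grows. It equals $1$ if User $v$ knows no file of $T$. By the chain rule, for every $U\subseteq V$,
$$\sum_{v\in U}\delta\big(v,\{u\in U:u<v\}\big)=I(X;x_U\mid x_{V\setminus U})\le I(X;x_V).\tag{4}$$
Put $\delta_v=\delta(v,\{u\in V:u<v\})$. Then $\sum_v\delta_v=I(X;x_V)\le H(X)$.

For a class $B$, let $P_B$ be the set of $u$ such that some member of $B$ later than $u$ knows $x_u$. This set is disjoint from $B$. Apply (4) to $U=V\setminus P_B$. Each $v\in B$ contributes $1$, and every other $v\in U$ contributes at least $\delta_v$. Thus
$$|B|\le\sum_{v\in B\cup P_B}\delta_v .$$
Each $v$ lies in $B\cup P_B$ for at most $\kappa$ classes $B$. Summing over the classes gives $|V|\le\kappa H(X)$. ∎

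### C. Proof of Theorem 2

Put $g=a+1$ and $d=a+L$. Here $\pi=1$, so
$$d=(t+1)g+s,\qquad 0\le s\le a,\qquad K=wd+g,\qquad \kappa=1+w(t+1).$$
Theorem 1 gives $R^*\le ig+iws/\kappa=iK/\kappa$.

For the converse, merge the $i$ files of each user into one file of size $i$. Label the users $0,\dots,K-1$. By (1), two users $u<u'$ know each other's files unless
$$(u'-u)\bmod d\in[g-1],\tag{5}$$
in which case neither knows the other's file.

Write each user uniquely as $u=jd+hg+\theta$, with $0\le\theta<g$ and $0\le hg+\theta<d$. Put it in class $(j,h)$. The class labels are $(w,0)$ and the pairs with $0\le j<w$ and $0\le h\le t+1$. There are $\kappa+w$ labels, some possibly unused. By (5), no user knows a file of its own class.

Order the users lexicographically by $(-\theta,-h,j)$. Fix $u=jd+hg+\theta$, and let $u'$ be a later user with last coordinate $\theta'$.

- If $u'$ is in class $(j',h)$ with $j'<j$, then $\theta'<\theta$ and $u-u'=(j-j')d+(\theta-\theta')$.
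- If $h\le t$ and $u'$ is in class $(j',h+1)$ with $j\le j'<w$, then $\theta'<\theta$ and $u'-u=(j'-j)d+g-(\theta-\theta')$.
- If $h=t+1$ and $u'$ is in class $(j'+1,0)$ with $j\le j'<w$, then $\theta'\le\theta<s$ and $u'-u=(j'-j)d+s-(\theta-\theta')$.

In each case, (5) shows that $u'$ does not know the file of $u$. This excludes $j+(w-j)=w$ labels besides that of $u$, leaving at most $\kappa-1$. Lemma 2, scaled by the file size $i$, gives $R^*\ge iK/\kappa$. ∎

### D. Proof of Theorem 3

Put $l=g_1<r=g_2$, so that $n=l+r$. We construct a $K$-periodic sequence $z_u\in\mathbb F_2^n$ in which any $n$ consecutive vectors form a basis and
$$z_{u+n}\in\{z_u\}\cup\{z_u+z_{u+e}:l\le e\le r\}.\tag{6}$$

*Construction.* Place a basis $z_0,\dots,z_{n-1}$ in registers $0,\dots,n-1$. At step $u$, register $u\bmod n$ is overwritten by $z_{u+n}$. By (6), we may leave it unchanged, or add to it register $(u+e)\bmod n$ for any $l\le e\le r$. Both operations preserve a basis.

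The range of $e$ is invariant under $e\mapsto n-e$. So two registers $\alpha<\beta$ with $l\le\beta-\alpha\le r$ can be swapped in two sweeps of $n$ steps: add $\beta$ to $\alpha$, then $\alpha$ to $\beta$, then $\beta$ to $\alpha$. Disjoint pairs can be swapped simultaneously.

Let $h=\lceil n/2\rceil$, so that $l\le h-1<h\le r$. In the list $0,h,1,h+1,\dots$ of all registers, any two neighbors can be swapped. Odd-even transposition sort realizes any permutation of $n$ items in $n$ rounds of disjoint swaps of neighbors [15]. Hence any permutation of the registers takes at most $2n^2\le K$ steps.

Move $z_j$ to register $(K+j)\bmod n$ for each $0\le j<n$, and leave the registers unchanged during the remaining steps. Then $z_{K+j}=z_j$ for $0\le j<n$, so the sequence extends periodically.

*Delivery.* Let $s_u=x_{u,2}+x_{u+r,1}$, and send the $n$ symbols of $\sum_u s_uz_u$. By (1), User $k$ knows every $s_u$ outside the range $k-n<u<k+l$, and subtracts these terms.

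Expand the remainder in the basis $z_{k-n+1},\dots,z_k$. For $1\le j<l$, (6) expresses $z_{k+j}$ using the index $k+j-n<k-r$ and at most one index strictly between $k-r$ and $k$. So the coefficients of $z_k$ and $z_{k-r}$ are exactly $s_k$ and $s_{k-r}$.

User $k$ knows $x_{k+r,1}$ and $x_{k-r,2}$, and thus obtains both of its files. The matching lower bound is (2). ∎

### E. Proofs of Lemma 1 and Theorem 4

*Proof of Lemma 1.* Split each packet into $L$ symbols over a large field. Cache $c$ stores $L'$ generic combinations of the symbols of $Y_c,\dots,Y_{c+L'-L}$. Each user then has $LL'$ equations in $LL'$ unknowns.

Number both the equations and the unknowns consecutively from $0$. Unknown $e$ occurs in equation $e$, because $0\le\lfloor e/L\rfloor-\lfloor e/L'\rfloor\le L'-L$ for $0\le e<LL'$. So each user's determinant is a nonzero polynomial in the coefficients. Over a large field, all $K$ determinants can be made nonzero. ∎

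We use Lemma 1 as follows. Assign equal-size packets to arcs of length at least $L$, so that the multiset of arcs is invariant under rotation. Apply the lemma to each rotation orbit. Every user then recovers the packets whose arcs contain it, and each cache stores $1/L$ of that amount.

Give each user $u$ a field element $\alpha_u$, and put $Q_T(y)=\prod_{u\in T}(y-\alpha_u)$. Let $\mathcal M(p,v)$ be the set of integer vectors with $0\le m_1\le\dots\le m_p\le v$. Its size $\binom{p+v}{p}$ is also the dimension of the space of symmetric polynomials in $v$ variables with degree at most $p$ in each.

**Lemma 3.** *Let $\Delta\ge1$ and $0=\Lambda_0<\dots<\Lambda_v$ be integers with $p\Delta+\Lambda_v<K$, and fix a user $z$. For $\mathbf m\in\mathcal M(p,v)$, put $T_{\mathbf m}=\{z+j\Delta+\Lambda_{m_j}:j\in[p]\}$. For generic $(\alpha_u)$, the polynomials $\prod_{l=1}^vQ_{T_{\mathbf m}}(y_l)$ are linearly independent.*

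*Proof.* For $\mathbf b\in\mathcal M(p,v)$, put $\nu_l=|\{j:b_j\ge l\}|$. Up to sign, the coefficient of $\prod_l y_l^{p-\nu_l}$ in polynomial $\mathbf m$ is $\prod_l e_{\nu_l}(\alpha_{T_{\mathbf m}})$, where $e_\nu$ is an elementary symmetric function. We show that this square matrix has nonzero determinant.

Substitute $\alpha_{z+u}=\xi^u$ for $0\le u<K$. Entry $(\mathbf b,\mathbf m)$ becomes a monic polynomial in $\xi$ of degree $\sum_j b_j(j\Delta+\Lambda_{m_j})$. Up to an additive constant, the term of a permutation $\sigma$ in the determinant has degree
$$\sum_j\sum_{\mathbf m}\sigma(\mathbf m)_j\,\Lambda_{m_j}.$$
For each $j$, the list $(\sigma(\mathbf m)_j)_{\mathbf m}$ is a rearrangement of $(m_j)_{\mathbf m}$. Since $\Lambda$ is strictly increasing, the inner sum is largest exactly when the two lists agree. So the identity is the unique term of highest degree. ∎

Fix distinct $\alpha_u$ in a large finite field so that all the finitely many determinants of Lemma 3 are nonzero.

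*Proof of Theorem 4(a).* We may assume $D\ge1$. Choose $L_1,\dots,L_w\ge L$ with sum $K-D$. A *layout* places disjoint labeled arcs of these lengths on the cycle, in this cyclic order. It leaves a set $I$ of $D$ users uncovered. There are $K\binom{D+w-1}{w-1}$ layouts.

Split every file into one packet per layout, and assign that packet to each arc of its layout. This gives $\epsilon=D/K$.

For $k\in I$, the *phase* of the pair $(k,\text{layout})$ is the label of the first arc after $k$. For each phase $\phi$, send the coefficients of
$$\sum_{(k,\text{layout})\text{ of phase }\phi}W_{k,\text{layout}}\prod_{l=0}^wQ_{I\setminus\{k\}}(y_l),$$
where $W_{k,\text{layout}}$ is the packet that User $k$ needs. This symmetric polynomial is described by $\binom{D+w}{w+1}$ coefficients.

User $k$ substitutes $y_0=\alpha_k$. Another user's term vanishes if $k\in I$, and is known to User $k$ otherwise. Only its own terms remain, each multiplied by a nonzero constant.

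The layouts of these terms correspond bijectively to $\mathcal M(D-1,w)$, where $m_j$ counts the arcs between $k$ and the $j$th uncovered user after $k$. Thus $I\setminus\{k\}=\{k+j+\Lambda_{m_j}:j\in[D-1]\}$, where $\Lambda_m=L_\phi+\dots+L_{\phi+m-1}$ and labels are read modulo $w$. By Lemma 3, User $k$ can decode. The rate is
$$\frac{w\binom{D+w}{w+1}}{K\binom{D+w-1}{w-1}}=\frac{D(D+w)}{K(w+1)}.\qquad∎$$

*Proof of Theorem 4(b).* A *configuration* is a set $C=\{z_1<\dots<z_q\}$ of users with $z_{j+1}-z_j\ge\Delta$ for all $j$, where $z_{j+q}=z_j+K$. The configurations containing $z$ are given by
$$C\setminus\{z\}=\{z+j\Delta+m_j:j\in[q-1]\},\qquad \mathbf m\in\mathcal M(q-1,v).\tag{7}$$
So there are $\frac Kq\binom{q-1+v}{q-1}$ configurations. The holes of $C$ are the disjoint arcs $H_z=\{z,\dots,z+m-1\}$ with $z\in C$.

*Placement.* Split each file into one subfile per configuration. Split each subfile into $h$ packets, and encode them into $q$ packets with an MDS code. Assign coded packet $j$ to the arc from $z_j+m$ to $z_{j+h}-1$. Its length lies between $L$ and $K-m$.

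A user $k$ with $z_j\le k<z_{j+1}$ obtains packets $j-h+1,\dots,j-1$. It also obtains packet $j$ unless $k\in H_{z_j}$. Thus users outside the holes know the entire subfile, and a user $k$ in a hole needs one more packet $W_{k,C}$. This gives $\epsilon=qm/(hK)$.

*Delivery.* Send the coefficients of
$$\sum_C\sum_{z\in C}\sum_{k\in H_z}W_{k,C}\;Q_{H_z\setminus\{k\}}(t_0)\,Q_{H_z\setminus\{k\}}(t_1)\prod_{l=1}^{v+m}Q_{C\setminus\{z\}}(y_l).$$
This polynomial is symmetric in $t_0,t_1$ and in the $y_l$. So $\binom{m+1}2\binom{q-1+v+m}{q-1}$ coefficients describe it.

User $k$ substitutes $t_0=\alpha_k$ and $(y_{v+1},\dots,y_{v+m})=(\alpha_{k-m+1},\dots,\alpha_k)$. Consider the term of another user.

- If $k$ is in the same hole as that user, the factor in $t_0$ vanishes.
- If $k$ is in another hole of $C$, one of the last $m$ factors vanishes.
- If $k$ is in no hole of $C$, User $k$ knows the term.

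Up to nonzero constants, the remaining packets multiply the polynomials
$$Q_{H_z\setminus\{k\}}(t_1)\prod_{l=1}^vQ_{C\setminus\{z\}}(y_l),\qquad k-m<z\le k,\quad C\ni z.$$
The $m$ polynomials in $t_1$ are independent by Lemma 3 with step $1$ and $(\Lambda_0,\Lambda_1)=(0,K-m)$. For each $z$, the polynomials in $y$ are independent by (7) and Lemma 3. So all the products are independent, and User $k$ can decode.

Dividing the number of coefficients by the $\frac{hK}q\binom{q-1+v}{q-1}$ packets in a file gives the stated rate. ∎

### F. A converse for unrestricted placement

We combine the argument of [11] with the sliding-window entropy inequality used in [8], [9].

**Lemma 4.**

*(a) Let $s\le J$. If numbers $\tilde c_j\ge c_j$ satisfy $\sum_{j\le s}\tilde c_j\le N\min_{j\le s}\tilde c_j$, then $\rho\ge\sum_{j\le s}(1-\tilde c_j\mu)$. In particular, $\rho\ge\epsilon$.*

*(b) If $\mu\ge1/K$, there are $x\in[\mu,1/L]$ and $b\in[0,J]$ such that $x(1-b/N)\le\mu$ and*
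$$\rho\ge\sum_{j=0}^{J-1}\big(1-(L+j)x\big)^++\frac{xb(b+2L-1)}2 .$$

*Proof.* By compactness, it suffices to bound the rate $R$ of any given scheme. Let $J$ consecutive users request distinct files $F_1,\dots,F_J$, and let $X$ be the broadcast. Let $Z^j$ denote the $c_j$ caches read by the first $j$ of these users. Decodability gives
$$H(X\mid Z^j,F_{<j})=H(F_j\mid Z^j,F_{<j})+H(X\mid Z^j,F_{\le j}).$$
Since conditioning reduces entropy, $R\ge\sum_jH(F_j\mid Z^j,F_{<j})$.

Let $\eta(c,e)$ be $1/c$ times the entropy of $c$ consecutive caches given $e$ files, averaged over rotations and choices of files. By submodularity, $c\,\eta(c,e)$ is concave in $c$, so $\eta$ is non-increasing in $c$. Since the files are independent, $\eta(c,e)-\eta(c,e+1)$ is non-decreasing in $e$.

Put $x_j=\eta(c_j,j-1)-\eta(c_j,j)$. Then $1-c_jx_j$ is the average of $H(F_j\mid Z^j,F_{<j})$, so
$$0\le c_jx_j\le1,\qquad R\ge\sum_{j\le J}(1-c_jx_j).\tag{8}$$
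The two monotonicity properties give
$$M\ge x_1+\dots+x_{j-1}+\eta(c_j,j-1)\ge x_1+\dots+x_{j-1}+(N-j+1)x_j.$$
Apply this at an index attaining $\bar x_s=\max_{j\le s}x_j$. We obtain
$$\sum_{j\le s}x_j+(N-s)\bar x_s\le M\qquad(s\le J).\tag{9}$$

(a) Put $\gamma=\frac1N\sum_{j\le s}\tilde c_j$, which is at most every $\tilde c_j$. By (9),
$$\sum_{j\le s}c_jx_j\le\gamma\sum_{j\le s}x_j+\bar x_s\sum_{j\le s}(\tilde c_j-\gamma)\le\gamma M.$$
Now keep only the first $s$ terms of (8).

(b) Let $s$ be the largest index with $c_s\bar x_s\le1$, and put $x=\bar x_s$. If $s<J$, then $c_{s+1}\bar x_{s+1}>1\ge c_{s+1}x_{s+1}$, and so $c_{s+1}x>1$. Hence (8) gives
$$R\ge\sum_{j\le J}(1-c_jx)^++\sum_{j\le s}c_j(x-x_j).$$
If $x\le\mu$, the pair $(\mu,0)$ has the required properties.

Otherwise $x>1/K$, so $c_j=L+j-1$ for $j\le s$. Put $t_j=1-x_j/x\in[0,1]$ and $b=\sum_{j\le s}t_j$. Then (9) reads $x(N-b)\le M$. Finally,
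$$b^2+b=\sum_jt_j\Big(2\sum_{j'<j}t_{j'}+t_j+1\Big)\le2\sum_j jt_j,$$
so $\sum_jc_jt_j\ge b(b+2L-1)/2$. ∎

### G. Proof of Theorem 5

Theorem 4(a) gives $\rho\le\bar R$. The function $\bar R$ is convex and non-increasing, and $\bar R\le J\epsilon$.

Write $\omega=K\mu$ and $D=K\epsilon=K-L\omega$, which need not be integers. At its integer points, $K$ times the rate of Theorem 4(a) is $D+D(D-1)/(w+1)$. The linear interpolation of $D(D-1)$ between consecutive non-negative integers is at most $D^2$. Therefore
$$\bar R(\mu)\le\epsilon\Big(1+\frac D{\lfloor\omega\rfloor+1}\Big)\qquad\text{if }\omega\ge1.\tag{10}$$

**Step 1: $\mu\le1/K$.** Let $\nu=K-L+1$. Then $\bar R(0)=J$ and $\bar R(1/K)\le\min\{J,\nu/2\}(\nu-1)/K$. Take
$$s'=\min\{J,\lceil\nu/2\rceil\},\qquad s=\max\{s',\lceil J/2\rceil\},\qquad\tilde c_j=\max\{c_j,c_{s'}\}.$$
The hypothesis of Lemma 4(a) is clear if $s=s'$. Otherwise $2c_{s'}\ge K$, so $\sum_{j\le s}\tilde c_j\le(2s-1)c_{s'}\le Nc_{s'}$.

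The resulting lower bound is affine in $\mu$. At $0$ it equals $s\ge J/2$. At $1/K$ it is at least $s'(\nu-s')/K\ge\bar R(1/K)/2$. By convexity, $\bar R\le2\rho$ on this interval.

**Step 2: $\mu\ge1/K$, any $N$.** Take $x,b$ from Lemma 4(b), and put $\theta=1/x-L$. Then $\epsilon\le x(\theta+Lb/N)$.

If $\theta>J$, the sum in Lemma 4(b) is at least $xJ\theta/2$. Thus $\bar R\le J\epsilon\le x(J\theta+Lb)\le2\rho$.

If $\theta\le J$, that sum is at least $x\theta(\theta+1)/2$, so
$$2\rho\ge x\big[\theta^2+\theta+b^2+(2L-1)b\big].\tag{11}$$
By monotonicity and convexity, $\bar R(\mu)\le\bar R(x)+b$. Also, (10) gives $\bar R(x)\le x\theta(\theta+1)$, and $b=xb(\theta+L)$. Therefore
$$\bar R(\mu)\le x\big[\theta^2+\theta b+\theta+Lb\big].$$
Since $\theta^2+\theta b\le\frac{1+\sqrt2}2(\theta^2+b^2)$, we obtain $\bar R\le(1+\sqrt2)\rho$.

**Step 3: $\mu\ge1/K$ and $N\ge K$.** Here $\theta\le K=J$, so (11) holds. Decrease $b$ until $x(1-b/K)=\mu$. This preserves (11), and gives
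$$D=\omega\theta+b,\qquad\epsilon=x(\theta+Lb/K).$$
Suppose that $\bar R\le\epsilon(1+D/\Omega)$ for some $\Omega\ge\omega$. Since $1+D/\Omega\le K$,
$$\bar R\le x\Big[\theta^2+\theta+Lb+\frac{\theta\,(b-(\Omega-\omega)\theta)}{\Omega}\Big].$$
The fraction is at most $b^2$ if $4\Omega(\Omega-\omega)\ge1$. It is at most $(L-1)b$ if $\theta\le(L-1)\Omega$. In either case, (11) gives $\bar R\le2\rho$.

Let $W=\lfloor\omega\rfloor+1\ge2$ and $c=W-\omega$. By (10), we are done if $c\ge1/(4W)$ or $\theta\le(L-1)W$. We are also done if $D\le W$, since then $\bar R\le2\epsilon\le2\rho$.

In the remaining case, $\omega>15/8$ and $D\ge15L/8$. For $L=1$ the latter follows from $D>W$. For $L\ge2$ it follows from $D\ge\omega\theta$ and $\theta>2(L-1)\ge L$. In particular, $(D+L)^2\le\frac52D^2$.

Share memory between the points of Theorem 4(a) with parameters $(W,\,D-cL)$ and $(W-1,\,D+(1-c)L)$, using weights $1-c$ and $c$. This gives
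$$K\bar R\le D+D^2\Big(\frac{1-c}{W+1}+\frac{5c}{2W}\Big)\le D+\frac{D^2}{W+1}\Big(1+\frac{3W+5}{8W^2}\Big)\le D+\frac{D^2}{W+1/8}.$$
The last inequality is equivalent to $(3W+5)(8W+1)\le56W^2$, which holds for $W\ge2$. So we may take $\Omega=W+1/8$, for which $4\Omega(\Omega-\omega)\ge1$. ∎

### H. Proof of Theorem 6

*Lower bound.* For $s\le L$ we have $\sum_{j\le s}c_j\le LK\le Nc_1$. Lemma 4(a) therefore gives $\rho\ge\sum_{j\le L}(1-c_j\mu)^+$.

If $\mu\ge1/K$, this sum contains every positive term of $S$, because $\epsilon\le1/2$. If $\mu\le1/K$, it is at least $(L/K)S\ge(1-\epsilon)S$, because the terms are non-increasing.

*Upper bound.* On $[0,1/K]$, the function $S$ is the chord from $(0,K)$ to the point of Theorem 4(a) with $w=1$ and $D=K-L$. So it is achievable there. For the remaining range we use the following claim.

**Claim.** *Let $\eta\le1/10$, and let $m\ge1$ be an integer. If $\mu\ge1/K$ and $0<\epsilon\le\min\{\eta^3,m/(L+m)\}$, then $\rho\le(1+18\eta)\,\epsilon(m+1)/2$.*

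First suppose that $D=K\epsilon\le(1+4\eta)m$. Theorem 4(a) with $w=1$ shows that $K\rho$ is at most the linear interpolation of $D(D+1)/2$. If $D\le m$, this is at most $D(m+1)/2$. If $D>m$, the fractional part of $D$ is at most $4\eta D$, so the interpolation is at most
$$\tfrac12D(D+1+4\eta)\le\tfrac12D(1+4\eta)(m+1).$$

Now suppose that $K>(1+4\eta)P$, where $P=m/\epsilon\ge\max\{L+m,\eta^{-3}\}$. Choose
$$h=\lceil1/\eta\rceil,\qquad q=\Big\lfloor\frac{hK}{(1+4\eta)P}\Big\rfloor\ge h,\qquad\Delta=\Big\lceil\frac{P+m}h\Big\rceil .$$
Using $h\le2/\eta$, we get $\Delta\ge2m$ and $L+2m\le h\Delta\le(1+\eta)P$. Consequently,
$$v=K-q\Delta\ge\frac{3\eta K}{1+4\eta},\qquad\frac{qm}v\le\frac{h\epsilon}{3\eta}\le\eta .$$
So Theorem 4(b) applies with hole length $m$ and with hole length $2m$. In both cases its product is at most $e^{2\eta}$.

The two points lie at $\epsilon'=qm/(hK)$ and $2\epsilon'$, where $\frac{1-\eta}{1+4\eta}\epsilon\le\epsilon'\le\epsilon$. Give the second point weight $p=\epsilon/\epsilon'-1\le6\eta$. Then
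$$\rho\le e^{2\eta}\,\frac{1+3p}{1+p}\,\epsilon\,\frac{m+1}2\le(1+18\eta)\,\epsilon\,\frac{m+1}2,$$
which proves the claim.

To finish, let $\mu\ge1/K$ and $\epsilon>0$. Put $\eta=(2\epsilon)^{1/3}\le1/10$ and $\theta=\epsilon/\mu\le K-L$.

If $\theta\le1$, then $S=\epsilon$, and the claim applies with $m=1$.

Otherwise $S$ is affine between the points $\mu_m=1/(L+m)$ with $m=\lfloor\theta\rfloor$ and $m=\lceil\theta\rceil$. At each of them, $\epsilon_m=m/(L+m)\le2\epsilon$ and $S(\mu_m)=\epsilon_m(m+1)/2$. The claim and memory sharing give
$$\rho\le(1+18\eta)S\le(1+25\epsilon^{1/3})S.\qquad∎$$
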